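\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{\mathbb{R}}
\def\pa{\partial}
\def\e{\epsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Incompressible limit of a tissue growth model with singular pressure:
a short proof by $L^1$ stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a population of cells which proliferate and move under a pressure that blows up at
the packing density. Hecht and Vauchelet proved that this model converges, in the incompressible
limit, to a free boundary problem of Hele-Shaw type. We give a short proof of their theorem, under
the same assumptions. A single $L^1$ stability estimate yields the compactness of the density and
of the pressure, in space and in time, and shows that the limit is nondecreasing in time. The
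regularity of the limit pressure and the complementary relation are then read off the limit
equation. No derivative of the approximate solutions is estimated.
\end{abstract}

\section{Introduction}

A growing tissue can be described by a density of cells, or by a domain with a moving boundary.
The incompressible limit leads from the first description to the second. In the density model of
Byrne and Drasdo \cite{BD}, cells move down the gradient of the pressure $p$ and divide at a rate
$G(p)$. Hecht and Vauchelet \cite{HV} studied this model with a pressure law that keeps the
density below $1$, so that cells cannot overlap:
\begin{align}
&\pa_t n_\e-\nabla\cdot(n_\e\nabla p_\e)=n_\e G(p_\e),\qquad t>0,\ x\in\RR^d,\label{eq:n}\\
&p_\e=P_\e(n_\e)=\e\,\frac{n_\e}{1-n_\e}.\label{eq:p}
\end{align}
They showed that, as $\e\to0$, the density and the pressure converge strongly to a pair
$(n_0,p_0)$ which solves a Hele-Shaw problem: in the region $\{p_0>0\}$ one has $n_0=1$ and
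$-\Delta p_0=G(p_0)$. The purpose of this paper is to give a simpler proof of that result.

The main obstacle is the compactness of $p_\e$ in time. The equation controls $\pa_t n_\e$ in a
weak sense, but the limit pressure is not a function of the limit density. For the power law
pressure, Perthame, Quir\'os and V\'azquez \cite{PQV} overcame this with an estimate of
Aronson--B\'enilan type. For the law \eqref{eq:p}, the proof in \cite{HV} derives a parabolic
inequality for $\Delta p_\e+G(p_\e)$ and builds a subsolution in the manner of Crandall and
Pierre \cite{CP}. It also needs a barrier for the support, an entropy estimate for $\nabla p_\e$,
and two separate limit arguments for the complementary relation.

Several later works avoid estimates of Aronson--B\'enilan type, in neighbouring settings. Guillen,
Kim and Mellet \cite{GKM} obtain the complementary relation from an obstacle problem; they treat
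the power law, with an additional $L^1$ bound on the initial time derivative. Liu and Xu \cite{LX}
and David \cite{D}, also for the power law, prove the strong convergence of the gradient of a power
of the density. In \cite{D} the pressure-dependent growth is handled by compensated compactness and
monotonicity, and the statement contains no $BV$ regularity. David, D\k{e}biec and Perthame
\cite{DDP} cover the law \eqref{eq:p} by an $\dot H^{-1}$ estimate, for a prescribed growth rate
and with weak convergence of the pressure. Limits with a reaction term have also been studied by
nonlinear semigroup theory in $L^1$, see \cite{BI,I2}.

The paper is organized as follows. The theorem is stated in Section~\ref{sec:main}, where we also
describe the argument. Section~\ref{sec:estim} contains the stability estimate, and
Section~\ref{sec:time} applies it to translations in time. We pass to the limit in
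Section~\ref{sec:conv} and prove the complementary relation in Section~\ref{sec:compl}.

\section{Main result}\label{sec:main}

Our assumptions are those of \cite{HV}. The growth function is differentiable and, for some
positive constants $G_m$, $P_M$, $\gamma$,
\begin{equation}\label{hypG}
\|G\|_\infty\le G_m,\qquad G'<0,\qquad G'\le-\gamma\ \text{ on }[0,P_M],\qquad G(P_M)=0.
\end{equation}
There are a compact set $K$ and a function $n_0^{ini}\in L^1(\RR^d)$ such that the initial data
satisfy, for $\e\in(0,\e_0)$,
\begin{equation}\label{hypini}
\left\{\begin{aligned}
&0\le n_\e^{ini}<1,\qquad P_\e(n_\e^{ini})\le P_M,\qquad \operatorname{supp}n_\e^{ini}\subset K,\\
&\|\nabla n_\e^{ini}\|_{L^1(\RR^d)}\le C,\qquad
n_\e^{ini}\to n_0^{ini}\ \text{ in }L^1(\RR^d)\text{ as }\e\to0.
\end{aligned}\right.
\end{equation}
(The initial pressure is the one given by \eqref{eq:p}. Its denominator is misprinted in the list
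of assumptions of \cite{HV}.)

Fix $T>0$ and let $Q_T=(0,T)\times\RR^d$. Equation \eqref{eq:n} can be written
\begin{equation}\label{eq:nH}
\pa_t n-\Delta H_\e(n)=F_\e(n),
\end{equation}
where
$$
H_\e(n)=\int_0^n uP_\e'(u)\,du=\e\Big(\frac{n}{1-n}+\ln(1-n)\Big),\qquad F_\e(n)=nG(P_\e(n)).
$$
By a solution we mean a function $n_\e\in C([0,T];L^1(\RR^d))$, with values in a compact subset of
$[0,1)$ that may depend on $\e$, which satisfies \eqref{eq:nH} in $\mathcal D'(Q_T)$ and
$n_\e(0)=n_\e^{ini}$. Existence for fixed $\e$ belongs to the classical theory of the filtration
equation \cite{V} and, as in \cite{HV}, is not part of the statement.

\begin{thm}[Hecht--Vauchelet]\label{TH1}
Assume \eqref{hypG} and \eqref{hypini}. Every sequence $\e\to0$ has a subsequence along which
$n_\e$ and $p_\e$ converge strongly in $L^1(Q_T)$ to functions
$$
n_0\in C([0,T];L^1(\RR^d))\cap BV(Q_T),\qquad p_0\in BV(Q_T)\cap L^2(0,T;H^1(\RR^d)).
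$$
They satisfy $n_0(0)=n_0^{ini}$ and
\begin{align}
&0\le n_0\le1,\qquad 0\le p_0\le P_M,\qquad (1-n_0)p_0=0&&\text{a.e. in }Q_T,\label{graph}\\
&\pa_t n_0-\Delta p_0=n_0G(p_0)&&\text{in }\mathcal D'(Q_T),\label{eqn0}\\
&\pa_t n_0-\nabla\cdot(n_0\nabla p_0)=n_0G(p_0)&&\text{in }\mathcal D'(Q_T),\label{eq2n0}
\end{align}
together with the complementary relation
\begin{equation}\label{compl}
p_0^2\,(\Delta p_0+G(p_0))=0\qquad\text{in }\mathcal D'(Q_T).
\end{equation}
\end{thm}

The weak meaning of \eqref{compl} is recalled in Section~\ref{sec:compl}. The proof gives a little
more: $n_\e\to n_0$ in $C([0,T];L^1(\RR^d))$, both limits are nondecreasing in time,
$p_0\in L^\infty(0,T;H^1(\RR^d))$, and \eqref{compl} also holds with $p_0$ in place of $p_0^2$.

The argument rests on three observations.
\begin{enumerate}
\item Since $G$ is strictly decreasing, the $L^1$ comparison of two densities contains a
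dissipative term, and this term controls the difference of the two \emph{pressures}. The equation
is autonomous, so this applies to translations in time as well as in space.
\item Since $H_\e=\e H_1$, any smooth profile lying strictly below $1$ is a stationary subsolution
up to an error $O(\e)$. Hence the density hardly falls below its initial value. By the first
observation, density and pressure are then almost nondecreasing at all times, and the mass balance
bounds their variation.
\item In the limit, a point where the pressure is positive is saturated and stays saturated. The
forward time difference of $n_0$ vanishes there, which is the complementary relation.
\end{enumerate}

Several ingredients are borrowed. The $L^1$ comparison, the control of the tails, the use of
monotonicity and mass to bound a time variation, and the regularization in time are all in
\cite{PQV}, and then in \cite{HV}. In those papers the dissipative term is dropped when two
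solutions are compared, and kept only in the equation for $\pa_{x_i}n$; time monotonicity comes
from a second order estimate. That diffusion is inactive below the level $1$ is familiar from the
mesa problem \cite{CF}, and comparison with a regular stationary profile is a standard device of
semigroup theory. Combining time averages with the constraint, directly in the limit equation, is
an idea found in \cite{MRS,I1}. What we have not seen elsewhere is the combination of the first two
observations, which replaces the regularizing effect and is valid up to $t=0$.

Below, $u_+=\max(u,0)$, integrals without a domain are taken over $\RR^d$, and $\|\cdot\|_1$ is the
norm of $L^1(\RR^d)$. Except in the proof of Lemma~\ref{lem:kato}, $C$ depends only on $d$, $T$ and
the data in \eqref{hypG}--\eqref{hypini}.

\section{A priori estimates}\label{sec:estim}

\subsection{Comparison principle}

We start from the classical Kato inequality. Formally it is obtained by multiplying the equation by
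$\mathbf 1_{z>0}$, which is how it is used in \cite{PQV,HV}. It involves no asymptotics. So that
no regularity has to be assumed, we include a proof by the usual duality method
(cf.\ \cite[Chapter~6]{V}).

\begin{lem}\label{lem:kato}
Let $a,z\in L^\infty(Q_T)$ and $f\in L^1\cap L^\infty(Q_T)$, with $a\ge0$,
$z\in C([0,T];L^1_{loc}(\RR^d))$ and $z_+\in C([0,T];L^1(\RR^d))$. If $\pa_tz-\Delta(az)=f$ in
$\mathcal D'(Q_T)$, then for all $t\in[0,T]$,
$$
\int z_+(t)\le\int z_+(0)+\int_0^t\!\!\int\big(f\,\mathbf 1_{z>0}+f_+\mathbf 1_{z=0}\big).
$$
\end{lem}

\begin{proof}
Set $y(t)=\int z_+(t)$. We first show, using only that $f$ is bounded, that
\begin{equation}\label{eq:dual}
y(t)\le y(s)+\int_s^t\!\!\int f_+,\qquad 0\le s<t\le T.
\end{equation}
Let $a_j$ be the sum of $1/j$ and of a mollification of $a$, fine enough that
$\iint_{Q_T}(a-a_j)^2e^{-|x|}\le C/j^2$. Then $1/j\le a_j\le A:=\|a\|_\infty+1$. Take
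$\theta\in C_c^\infty(\RR^d)$ with $0\le\theta\le1$. The problem $\pa_\tau\psi+a_j\Delta\psi=0$ for
$\tau<t$, $\psi(t)=\theta$, is uniformly parabolic, and its coefficient has bounded derivatives of
all orders. It therefore has a smooth solution, with $0\le\psi\le1$, which has Gaussian decay in
$x$ together with its derivatives \cite{F}. The quantity $E(\tau)=\int|\nabla\psi|^2e^{|x|}$
satisfies
$$
E'=2\int a_j\Delta\psi\Big(\Delta\psi+\frac{x}{|x|}\cdot\nabla\psi\Big)e^{|x|}
\ge\int a_j|\Delta\psi|^2e^{|x|}-AE .
$$
Thus $\int_0^t\!\int a_j|\Delta\psi|^2e^{|x|}\le e^{At}E(t)$, a bound independent of $j$. Testing
the equation with $\psi$ and using the Cauchy--Schwarz inequality, we get
$$
\int z(t)\theta=\int z(s)\psi(s)+\int_s^t\!\!\int\big(f\psi+z(a-a_j)\Delta\psi\big)
\le y(s)+\int_s^t\!\!\int f_++Cj^{-1/2}.
$$
Letting $j\to\infty$ and taking the supremum over $\theta$ proves \eqref{eq:dual}.

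For $\mu>0$, the function $e^{\mu t}z$ solves the same equation with source $e^{\mu t}(f+\mu z)$.
Applied to it, \eqref{eq:dual} gives $y'\le\int\big((f+\mu z)_+-\mu z_+\big)$ in
$\mathcal D'(0,T)$. The integrand is dominated by $|f|$ and tends to
$f\mathbf 1_{z>0}+f_+\mathbf 1_{z=0}$ as $\mu\to\infty$. The lemma follows by integration in time.
\end{proof}

We use this lemma as follows. Let $N_\e=P_M/(P_M+\e)$, so that $P_\e(N_\e)=P_M$ and
$F_\e(N_\e)=0$. Let $m,n\in C([0,T];L^1(\RR^d))$ take their values in a compact subset of $[0,1)$;
we also allow $n$ to be the constant $N_\e$. Suppose that $n$ solves \eqref{eq:nH} and that
\begin{equation}\label{eq:m}
\pa_tm-\Delta H_\e(m)=F_\e(m)+r,\qquad r\in L^1\cap L^\infty(Q_T).
\end{equation}
With $z=m-n$ we have $H_\e(m)-H_\e(n)=az$ for a bounded function $a\ge0$. Hence
\begin{equation}\label{eq:comp}
\int(m-n)_+(t)\le\int(m-n)_+(0)
+\int_0^t\!\!\int\Big(\big(F_\e(m)-F_\e(n)\big)\mathbf 1_{m>n}+r_+\Big).
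\end{equation}

\subsection{Bounds on the density and the pressure}

\begin{lem}\label{lem:bounds}
We have $0\le n_\e\le N_\e$ and $0\le p_\e\le P_M$. For $0\le s\le t\le T$, and for every $R$ such
that $K\subset B(0,R)$,
$$
\int(n_\e+p_\e)(t)\le C,\qquad \int\big(n_\e(t)-n_\e(s)\big)\le C(t-s),\qquad
\int_{|x|>2R}(n_\e+p_\e)(t)\le\frac{C}{R^2}.
$$
\end{lem}

\begin{proof}
Apply \eqref{eq:comp} with $m=n_\e$, $n=N_\e$ and $r=0$. Since $n_\e^{ini}\le N_\e$ and $F_\e\le0$
on $[N_\e,1)$, we obtain $n_\e\le N_\e$, that is $p_\e\le P_M$. Consequently
$$
0\le F_\e(n_\e)\le G_mn_\e,\qquad 0\le H_\e(n_\e)\le p_\e=(\e+p_\e)n_\e\le Cn_\e .
$$
All these functions are integrable. For $\phi=\phi(x)$ smooth and constant outside a ball, we may
thus write
$$
\int\big(n_\e(t)-n_\e(s)\big)\phi=\int_s^t\!\!\int\big(H_\e(n_\e)\Delta\phi+F_\e(n_\e)\phi\big).
$$
The choice $\phi=1$ and Gronwall's lemma give the first two estimates. For the third, take
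$\phi=\chi(x/R)$, where $0\le\chi\le1$, $\chi=0$ on $B(0,1)$ and $\chi=1$ outside $B(0,2)$. Then
$\int n_\e(t)\phi\le CR^{-2}+G_m\int_0^t\!\int n_\e\phi$, and Gronwall's lemma applies again.
\end{proof}

\subsection{$L^1$ stability of the density and the pressure}

The next estimate is the source of all compactness.

\begin{lem}\label{lem:stab}
Let $0<S\le T$, and let $m,n\in C([0,S];L^1(\RR^d))$ take their values in $[0,N_\e]$. If $m$ solves
\eqref{eq:m} and $n$ solves \eqref{eq:nH} on $(0,S)\times\RR^d$, then
$$
\sup_{0\le t\le S}\int(m-n)_+(t)+\int_0^S\!\!\int\big(P_\e(m)-P_\e(n)\big)_+
\le C\Big(\int(m-n)_+(0)+\int_0^S\!\!\int r_+\Big).
$$
\end{lem}

\begin{proof}
Write $q=P_\e(m)$ and $p=P_\e(n)$. Subtracting $p=(\e+p)n$ from $q=(\e+q)m$ gives
$$
q-p=m(q-p)+(\e+p)(m-n).
$$
Where $m>n$ we have $q>p$. There, by \eqref{hypG} and this identity,
\begin{align*}
F_\e(m)-F_\e(n)&=(m-n)G(p)+m\big(G(q)-G(p)\big)\\
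&\le G_m(m-n)-\gamma m(q-p)\le\lambda(m-n)-\gamma(q-p),
\end{align*}
with $\lambda=G_m+\gamma(\e_0+P_M)$. Therefore \eqref{eq:comp} yields
$$
\int(m-n)_+(t)+\gamma\int_0^t\!\!\int(q-p)_+
\le\int(m-n)_+(0)+\int_0^S\!\!\int r_++\lambda\int_0^t\!\!\int(m-n)_+ .
$$
Gronwall's lemma finishes the proof.
\end{proof}

For $y\in\RR^d$, the function $n_\e(t,x+y)$ also solves \eqref{eq:nH}, and
$\|n_\e^{ini}(\cdot+y)-n_\e^{ini}\|_1\le C|y|$ by \eqref{hypini}. Comparing it with $n_\e$ in both
orders, we obtain
\begin{equation}\label{eq:space}
\|n_\e(\cdot,\cdot+y)-n_\e\|_{L^1(Q_T)}+\|p_\e(\cdot,\cdot+y)-p_\e\|_{L^1(Q_T)}\le C|y|.
\end{equation}

\section{Almost monotonicity and time compactness}\label{sec:time}

We first show that the density cannot fall appreciably below its initial value.

\begin{lem}\label{lem:omega}
The quantity $\displaystyle\omega_\e:=\sup_{0\le t\le T}\int\big(n_\e^{ini}-n_\e(t)\big)_+$ tends
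to $0$ as $\e\to0$.
\end{lem}

\begin{proof}
Let $k\in C_c^\infty(\RR^d)$ with $0\le k<1$. For small $\e$ we have $k\le N_\e$, and so
$F_\e(k)\ge0$. The time-independent function $m=k$ solves \eqref{eq:m} with
$$
r=-\e\Delta H_1(k)-F_\e(k)\le\e|\Delta H_1(k)|.
$$
Since $(n_\e^{ini}-n_\e)_+\le|n_\e^{ini}-k|+(k-n_\e)_+$, Lemma~\ref{lem:stab} gives
$$
\omega_\e\le C\big(\|n_\e^{ini}-k\|_1+\e\|\Delta H_1(k)\|_1\big).
$$
Hence $\limsup_{\e\to0}\omega_\e\le C\|n_0^{ini}-k\|_1$. The right-hand side can be made
arbitrarily small by the choice of $k$, because $0\le n_0^{ini}\le1$.
\end{proof}

Stability carries this information to later times, and to the pressure.

\begin{lem}\label{lem:time}
For $0<h<T$,
\begin{align}
&\sup_{0\le t\le T-h}\int\big(n_\e(t)-n_\e(t+h)\big)_+
+\int_0^{T-h}\!\!\int\big(p_\e(t)-p_\e(t+h)\big)_+\le C\omega_\e,\label{eq:mono}\\
&\sup_{0\le t\le T-h}\|n_\e(t+h)-n_\e(t)\|_1
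+\int_0^{T-h}\|p_\e(t+h)-p_\e(t)\|_1\,dt\le C(h+\omega_\e).\label{eq:time}
\end{align}
\end{lem}

\begin{proof}
Estimate \eqref{eq:mono} is Lemma~\ref{lem:stab} with $m=n_\e$, $n=n_\e(\cdot+h)$, $r=0$ and
$S=T-h$. Next, by Lemma~\ref{lem:bounds},
$$
\int\big(n_\e(t+h)-n_\e(t)\big)\le Ch,\qquad
\int_0^{T-h}\!\!\int\big(p_\e(t+h)-p_\e(t)\big)
=\int_{T-h}^T\!\int p_\e-\int_0^h\!\!\int p_\e\le Ch .
$$
With \eqref{eq:mono} and the identity $|u|=u+2(-u)_+$, this gives \eqref{eq:time}.
\end{proof}

\section{Convergence}\label{sec:conv}

We now prove all the assertions of Theorem~\ref{TH1} except \eqref{compl}. We use the
Kolmogorov--Riesz theorem \cite[Section~4.5]{B}: a bounded subset of $L^1(\RR^{1+d})$ is relatively
compact if translations are uniformly continuous on it and its tails are uniformly small.

Fix a sequence $\e\to0$. Let $u_\e$ stand for $n_\e$ or $p_\e$, extended by zero for
$t\notin[0,T]$. A strip of duration $|h|$ carries a mass at most $C|h|$, so \eqref{eq:space} and
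\eqref{eq:time} give
\begin{equation}\label{eq:transl}
\|u_\e(\cdot+h,\cdot+y)-u_\e\|_{L^1(\RR^{1+d})}\le C(|h|+|y|+\omega_\e),
\qquad h\in\RR,\ y\in\RR^d .
\end{equation}
Given $\delta>0$, only finitely many terms of the sequence have $\omega_\e>\delta$, and each of
them is continuous under translations. Translations are therefore uniformly continuous on the whole
sequence. The tails are controlled by Lemma~\ref{lem:bounds}. Along a subsequence, $n_\e\to n_0$
and $p_\e\to p_0$ in $L^1(Q_T)$ and almost everywhere, and $n_\e(t)\to n_0(t)$ in $L^1(\RR^d)$ for
a.e.\ $t$. In the limit, \eqref{eq:transl} holds without the term $\omega_\e$. The difference
quotients of $n_0$ and $p_0$ are thus bounded in $L^1$, which means that $n_0,p_0\in BV(Q_T)$.

\paragraph{Time continuity and initial trace.}
The sequence $n_\e(t)$ converges for a dense set of times. By \eqref{eq:time}, it is equicontinuous
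in $t$ up to an error that tends to $0$. It is therefore a Cauchy sequence in
$C([0,T];L^1(\RR^d))$. Hence $n_0$ belongs to this space and $n_0(0)=n_0^{ini}$. Moreover,
\eqref{eq:mono} shows that $n_0$ and $p_0$ are nondecreasing in time.

\paragraph{Limit model.}
The bounds of Lemma~\ref{lem:bounds} and the identity $(1-n_\e)p_\e=\e n_\e$ give \eqref{graph}.
They also give $n_0,p_0\in L^\infty(0,T;L^1\cap L^\infty(\RR^d))$. Since
$$
0\le p_\e-H_\e(n_\e)=\e\ln\Big(1+\frac{p_\e}{\e}\Big)\le\e\ln\Big(1+\frac{P_M}{\e}\Big)
\longrightarrow0,
$$
we can pass to the limit in \eqref{eq:nH} by dominated convergence. This proves \eqref{eqn0}.

\paragraph{Gradient of the pressure.}
Let $g=n_0G(p_0)$, and write $u^h(t)=\frac1h\int_t^{t+h}u(s)\,ds$. Integrating \eqref{eqn0} in
time, we find for $0\le t\le T-h$
\begin{equation}\label{eq:avg}
\Delta p_0^h(t)+g^h(t)=\frac{n_0(t+h)-n_0(t)}{h}\ge0\qquad\text{in }\mathcal D'(\RR^d).
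\end{equation}
In particular $p_0^h(t)$ and its Laplacian are in $L^2(\RR^d)$, so that $p_0^h(t)\in H^2(\RR^d)$.
Multiplying \eqref{eq:avg} by $p_0^h(t)\ge0$ gives
$$
\int|\nabla p_0^h(t)|^2\le\int p_0^h(t)\,g^h(t)\le C .
$$
For a.e.\ $t$ we have $p_0^h(t)\to p_0(t)$ in $L^2(\RR^d)$ as $h\to0$. Hence
$p_0\in L^\infty(0,T;H^1(\RR^d))$.

Finally, $\nabla p_0=0$ a.e.\ on $\{p_0=0\}$, while $n_0=1$ a.e.\ on $\{p_0>0\}$. Thus
$n_0\nabla p_0=\nabla p_0$, and \eqref{eq2n0} is the same equation as \eqref{eqn0}.

\section{Complementary relation}\label{sec:compl}

It remains to prove \eqref{compl}. We show that, for $j=1,2$ and all $\phi\in\mathcal D(Q_T)$,
\begin{equation}\label{compldis}
\iint_{Q_T}\Big(-\nabla(\phi\,p_0^j)\cdot\nabla p_0+\phi\,p_0^j\,G(p_0)\Big)\,dxdt=0 .
\end{equation}
The case $j=2$ is the weak form of \eqref{compl} used in \cite{HV}.

Fix $h>0$ so small that $\phi$ is supported in $\{t<T-h\}$. At almost every point of this set where
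$p_0(t,x)>0$, relation \eqref{graph} and the monotonicity of $n_0$ give
$$
1=n_0(t,x)\le n_0(t+h,x)\le1 .
$$
By \eqref{eq:avg}, this means that $p_0\,(\Delta p_0^h+g^h)=0$ almost everywhere. Since $p_0$ is
bounded, $\phi\,p_0^j$ belongs to $L^2(0,T;H^1(\RR^d))$, and an integration by parts in $x$ yields
$$
\iint_{Q_T}\Big(-\nabla(\phi\,p_0^j)\cdot\nabla p_0^h+\phi\,p_0^j\,g^h\Big)\,dxdt=0 .
$$
As $h\to0$, we have $\nabla p_0^h=(\nabla p_0)^h\to\nabla p_0$ and $g^h\to g$ in $L^2$ on the
support of $\phi$. Since $p_0\,g=p_0\,G(p_0)$ by \eqref{graph}, we obtain \eqref{compldis}. The
proof of Theorem~\ref{TH1} is complete.\qed

\end{document}
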